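\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[body={14.6true cm,22true cm}]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{\bf A sharp square-root bound on the decay of agents' opinion after an external field is cancelled}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We analyze the opinion model of Chang, Guo and Cai on arbitrary connected networks. Their simulations suggested that the average opinion $s(t)$ decays exponentially once the external field is cancelled. We prove that it never does. On every network outside an exceptional arithmetic class, every trajectory satisfies $\liminf t\,s(t)^2\ge A$, where $A>0$ is an explicit function of the degrees. The bound does not depend on the initial condition, the field or the cancellation time. The exponent is sharp, and some exceptional networks carry trajectories that decay like $1/t$. If in addition the largest degree exceeds the structural cutoff, a weak field $Q$ raises all opinions from a level $m$ to $Q+O(Q^2)$ in a time of order $Q^{-1}\ln(Q/m)$. The network then retains that level for a time of order at least $Q^{-2}$.
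\end{abstract}

\section{Introduction}

Small-world \cite{ws} and scale-free \cite{ba} networks are the standard settings in which to ask how the structure of a society shapes the processes running on it. One such process is the response of public opinion to a policy or a media campaign. This paper concerns how quickly such an external field takes effect, and how long the effect lasts after the field is gone.

Rigorous work on continuous opinions under a field has mostly treated averaging rules. For the Hegselmann--Krause model, Kurz and Rambau \cite{kr} and Chazelle \cite{ch} proved that the agents attracted by an external signal converge to it. Media influence has recently been analyzed in bounded-confidence and kinetic models \cite{zp,dfl}. Chang, Guo and Cai \cite{cgc} proposed a multiplicative rule, in which the direction of each change is set by a step function. From simulations with 400 agents they reported three findings. The field brings the opinion to a balance, in a time that is a power of the field strength. Without the field, the opinion fades exponentially. Its relative change rate $\gamma(t)$ is then negative, increasing and independent of the history. We know of no rigorous analysis of this model. The closest mathematics concerns consensus driven by signs \cite{co,do,dp}, and the period-two theorems for threshold networks \cite{go,ps,gfp} and chip diffusion \cite{ln}.

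Here we treat the model of \cite{cgc} on all connected networks. The main result, Theorem~\ref{off}, rules out exponential decay everywhere. It also rules out any decay faster than $t^{-1/2}$, provided that for at least one agent the difference between its degree and the mean degree of its neighbors is not an even integer. The proof borrows from \cite{gfp,ln} the idea of an energy that couples two consecutive times. The new ingredient is a parity argument, which shows that every net displacement of the common opinion costs a definite amount of this energy.

Section 2 recalls the model and defines the network quantities we need. Section 3 states and proves the results, and Section 4 concludes.

\section{The Model}

The agents are the nodes of a connected simple graph with $N\ge2$ nodes and $K$ edges. Agent $i$ has degree $k_i$, charge $e_i=k_i/2K$ and opinion $s_i(t)$. For any vector $x$, write
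\[
W_i=\sum_{j\sim i}k_j,\qquad \bar x_i=\frac1{W_i}\sum_{j\sim i}k_jx_j ,
\]
where the sums run over the neighbors of $i$. Let $\Theta(x)=1$ for $x\ge0$ and $\Theta(x)=-1$ for $x<0$, and put $\sigma_i=\Theta(\bar s_i-s_i)$. Under a field of power $Q$, the update rule of \cite[Eq.~(6)]{cgc} is
\begin{equation}\label{rule}
s_i(t+1)=s_i(t)\Big[1+\sigma_i(t)\frac{\bar s_i(t)}{k_i}+\Theta\big(Q-s_i(t)\big)Qe_i\Big].
\end{equation}
Cancelling the field removes the last term. The observables are
\[
s(t)=\frac1N\sum_is_i(t),\qquad \gamma(t)=\frac{s(t+1)-s(t)}{s(t)} .
\]

Rule (\ref{rule}) does not by itself keep opinions below $1$. We therefore fix a ceiling $0<S\le1$, with $S<1$ if some agent has degree one, and replace any larger value by $S$. Positive opinions stay positive when the field is weak or absent. The model also has a random rule that revives zero opinions. Almost surely it makes all opinions positive in finite time, unless they and the field all vanish. So we always start from opinions in $(0,S]$.

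We need three kinds of network quantities. First, put
\[
\theta=k_{\max}^2/2K .
\]
The condition $\theta>1$ says that the largest degree exceeds the structural cutoff $\sqrt{\langle k\rangle N}$ of \cite{bpv}.

Second, for an agent $v$, let $h^v_i$ be the mean time to reach $v$ from $i$ for the random walk that moves to a neighbor $j$ with probability $k_j/W_i$. Then $h=h^v$ satisfies
\begin{equation}\label{hit}
h_v=0,\qquad \bar h_i=h_i-1\quad(i\ne v).
\end{equation}
Put $H=\max_{v,i}h^v_i$. These functions will serve as barriers, as in the usual discrete maximum principle.

Finally, let $\kappa_i=W_i/k_i$ be the mean degree of the neighbors of $i$, and define
\begin{equation}\label{A}
\rho_i=\operatorname{dist}(\kappa_i-k_i,\,2\mathbb Z),\qquad
r_i=\max\Big(\frac{k_i}{\kappa_i},\frac{\kappa_i}{k_i}\Big),\qquad
A=\frac{\sum_ik_i\rho_i}{6\sum_ir_i}.
\end{equation}
We call the network \emph{resonant} if $A=0$, that is, if $W_i\equiv k_i^2\pmod{2k_i}$ for every agent.

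Regular networks are resonant, but random irregular ones rarely are. Suppose a graph without isolated nodes is completed by joining a given agent $a$ to a non-neighbor $b$. If two choices $b,b'$ both give resonant networks, then every other agent $i$ is adjacent to both or to neither, since otherwise its two values of $W_i$ would differ by one. Fix one resonant choice $b$ and a neighbor $c$ of $b$. Every resonant choice is then $c$ or a neighbor of $c$. So there are at most $k_{\max}+1$ such choices, and all their edges lie within a set of $2k_{\max}+1$ agents. Given the earlier edges, resonance therefore has probability $O(k_{\max}/N)$ if $b$ is uniform, as for a small-world shortcut. The same holds for the last edge of a Barab\'asi--Albert network, in which any $n$ agents span $O(n)$ edges.

\section{Results and Analysis}

We begin with the field switched on. All implied constants may depend on the network and on $S$.

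\begin{theorem}\label{on}
Fix $y\in(0,1]$ with $y<\theta$. Put $\alpha=\min\{k_{\min}/2K,\,(\theta-y)/k_{\max}\}$, $C=5(H+1)$ and $m=\min_is_i(0)$. The following hold for all $Q>0$ below a threshold that does not depend on the initial condition.

(a) For all $i$ and $t$, $\;s_i(t)\ge(1-CQ)\min\{m(1+\alpha Q)^t,\,yQ\}$.

(b) Suppose that $\theta>1$, that all $s_i(0)\le Q$ and that $m\le Q/2$, and take $y=1$. Let $T$ be the first time from which all opinions stay within $CQ^2$ of $Q$. Then
\[
\frac{\ln(Q/m)}{6Q}\le T\le1+\frac{\ln(Q/m)}{\ln(1+\alpha Q)} .
\]
\end{theorem}

\begin{proof}
Let $v$ have the largest degree, so that $e_v=\theta/k_v$. Put $h=h^v$ and $\lambda=5Q$. The social term $\sigma_i\bar s_i/k_i$ is always at least $-s_i/k_i$, because $\sigma_i=-1$ only when $\bar s_i<s_i$.

(a) Define
\[
\ell(t)=\frac{\min\{m(1+\alpha Q)^t,\,yQ\}}{1+\lambda},\qquad b_i(t)=\ell(t)(1-\lambda h_i)>0 .
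\]
It suffices to prove $s_i(t)\ge b_i(t)$, which we do by induction. It holds at $t=0$, and $b_i(t+1)\le(1+\alpha Q)b_i(t)\le b_i(t)+Q\ell(t)\le Q$. In particular the ceiling plays no role.

Suppose $s_i\le b_i+\lambda\ell$. Then $s_i\le yQ$, so the field term is $+Qe_i$. If $i\ne v$, (\ref{hit}) gives $\bar s_i\ge\bar b_i=b_i+\lambda\ell\ge s_i$, so the social term is positive. If $i=v$, the social term is at least $-yQ/k_v$. In both cases the bracket in (\ref{rule}) is at least $1+\alpha Q$, as required.

Suppose instead that $s_i>z:=b_i+\lambda\ell$. The new opinion is at least $f(s_i)$, where $f(x)=x(1-x/k_{\min}-Q)$. For small $Q$ we have $f(S)\ge Q$ and $f(z)\ge z(1-2Q)\ge b_i+Q\ell$. Since $f$ is concave, $f(s_i)\ge b_i(t+1)$.

(b) We show by induction that $s_i\le c_i:=Q(1+\lambda+\lambda h_i)$. For small $Q$, $c_i\le Q(1+CQ)\le Q\min(2,\theta)$. If $s_i\le c_i-\lambda Q$, then $s_i$ grows by at most $2Q(2Q+Q/2)=\lambda Q$. Otherwise $s_i>Q$, so the field term is negative. For $i\ne v$ the social term is negative too, because $\bar s_i\le\bar c_i=c_i-\lambda Q<s_i$. For $i=v$ the bracket is at most $1+\theta Q/k_v-Qe_v=1$. This completes the induction.

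With (a), this gives the upper bound on $T$. No bracket exceeds $1+3Q$, so $3QT\ge\ln\big((1-CQ)Q/m\big)\ge\frac12\ln(Q/m)$.
\end{proof}

For a fixed ratio $m/Q$, the time to reach the balance thus follows a power law with exponent $-1$. The threshold $\theta>1$ cannot be lowered. The complete graph has $\theta=1-1/N$. On it, a uniform opinion $s$ is multiplied by $1+s/(N-1)+\Theta(Q-s)Q/N\ge1+Q/N^2$ at every step, so it passes $Q$ and runs to the ceiling.

We now cancel the field and count time from the cancellation. The state at that moment is an arbitrary point of $(0,S]^N$.

\begin{theorem}\label{off}
Suppose the field has been cancelled.

(a) On every network, $s_i(t)\ge\big[1/s_i(0)+t/(k_i-S)\big]^{-1}$ for all $i$ and $t$.

(b) On every non-resonant network, every trajectory satisfies
\[
\liminf_{t\to\infty}\;t\,\min_is_i(t)^2\;\ge\;A .
\]

(c) On a non-resonant network, fix $C>0$ and $0<\tau<1$, and suppose that $|s_i(0)-Q|\le CQ^2$ for all $i$. Then, as $Q\to0$, uniformly over these states and over $0\le t\le\tau A/Q^2$,
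\[
(1+\tau)^{-1/2}-o(1)\le \frac{s_i(t)}Q\le(1-\tau)^{-1/2}+o(1).
\]
\end{theorem}

We work with the reciprocals $u_i=1/s_i$. Put $U=\max_iu_i$, $V=\min_iu_i$ and $D=U-V$. Unless the ceiling acts,
\begin{equation}\label{du}
u_i(t+1)-u_i(t)=-\sigma_i\,\frac{\bar s_i/s_i}{k_i+\sigma_i\bar s_i}.
\end{equation}
So $u_i$ increases only when $\bar s_i<s_i$, and then by at most $1/(k_i-S)$. This proves (a).

Put $\beta=\max\{2,\,1/(k_{\min}-S)\}$ and $\nu=1/(k_{\max}+1)$. In one step, $u_i$ never increases by more than $\beta$. If $\sigma_i=1$ and $u_i\ge2/S$, the ceiling does not act and $u_i$ decreases by at least $\nu$. Convexity gives $\bar s_i\ge1/\bar u_i$, so $u_i\ge\bar u_i$ implies $\sigma_i=1$.

When $D$ is bounded and $U$ is large we can say more. Define $G_i=(\bar s_i-s_i)/s_i^2$, so that $\sigma_iG_i=|G_i|$. From $s_j-s_i=s_is_j(u_i-u_j)$ we get
\begin{equation}\label{G}
G_i=u_i-\bar u_i+O(1/U).
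\end{equation}
Substituting $\bar s_i/s_i=1+s_iG_i$ in (\ref{du}) gives
\begin{equation}\label{xi}
k_i\big[u_i(t+1)-u_i(t)\big]=-\sigma_i+\xi_i,\qquad
\xi_i=s_i\Big(\frac1{k_i}-|G_i|\Big)+O(U^{-2}).
\end{equation}
In this regime every step of $u_i$ has size between $\nu$ and $2$. The first lemma shows that small opinions can keep falling only inside this regime, and that they do not leave it.

\begin{lemma}\label{sync}
There are constants $n$, $B$ and $R_0$ with the following properties.

(i) If $D(t)\ge B$ and $U(t)\ge R_0$, then $U(t+n)\le U(t)-1$.

(ii) For each $B_1\ge B$ there are $B_2$ and $R_1$ such that, if $D(t_1)\le B_1$ and $U\ge R_1$ on $[t_1,t_2]$, then $D\le B_2$ on $[t_1,t_2]$.
\end{lemma}

\begin{proof}
Put $\lambda=\beta+\nu+1$, $n=\lceil(\lambda H+1)/\nu\rceil$, $B=\lambda n$ and $R_0=2/S+\nu n$.

(i) Choose $v$ with $u_v(t)=V(t)$. We claim that
\[
u_i(t+l)\le b_i(l):=U(t)-\nu l+\lambda h^v_i\qquad(0\le l\le n).
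\]
For $i=v$ this follows from $u_v(t+l)\le U(t)-B+\beta l$. For $i\ne v$ we use induction on $l$. If $u_i\le b_i-\beta-\nu$, the next value is at most $b_i-\nu$. Otherwise
\[
\bar u_i\le\bar b_i=b_i-\lambda<u_i-1,\qquad u_i>b_i-\lambda\ge2/S .
\]
Then $\sigma_i=1$ and $u_i$ drops by at least $\nu$. This proves the claim, and the case $l=n$ gives (i).

(ii) Put $B_2=B_1+4+4n$. Suppose that $D(t)\le B_1+4$ and that $U(t)\ge R_1$, with $R_1$ large. By (\ref{xi}) and induction, $D$ grows by at most $4$ in each of the next $n$ steps, so it stays at most $B_2$. During these steps (\ref{G}) shows that $u_i<\bar u_i-1$ implies $\sigma_i=-1$, and then $u_i$ rises by at least $\nu$.

If $D(t)\ge B$, the proof of (i) therefore also works with all inequalities reversed. Choosing $v$ with $u_v(t)=U(t)$, it gives $u_i(t+l)\ge V(t)+\nu l-\lambda h_i^v$. Hence $V(t+n)\ge V(t)+1$ and $D(t+n)\le D(t)-2$. If $D(t)<B$, then $D(t+1)\le B_1+4$. In either case the bound $D\le B_1+4$ holds again within $n$ steps, and we repeat the argument.
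\end{proof}

By (\ref{xi}), $U$ might still move at a speed of order one. The next lemma shows that without resonance its average speed is only $O(1/U)$.

\begin{lemma}\label{slow}
Let $A>0$, and fix $B_2$ and $\eta\in(0,1)$. There is $R_2$ such that, if $D\le B_2$ and $U\ge R_2$ on $[t_1,t_2]$, then some $R>0$ satisfies
\[
\Big|\frac{U(t_2)}R-1\Big|\le\eta,\qquad \big|R^2-U(t_1)^2\big|\le(1+\eta)\frac{t_2-t_1}A .
\]
\end{lemma}

\begin{proof}
Cut $[t_1,t_2]$ into consecutive blocks. A block that starts with $U=R$ ends the first time $|U-R|\ge\sqrt R$. Consider a complete block and shift it to $[0,L]$. Put $\epsilon=1/R$ and $\Delta U=U(L)-U(0)$. Throughout the block all opinions equal $\epsilon(1+O(\sqrt\epsilon))$. We will prove that
\begin{equation}\label{block}
2A\,|\Delta U|\le(1+O(\sqrt\epsilon))\,\epsilon L ,
\end{equation}
with constants that do not depend on $L$.

Call a time $0<t<L$ a \emph{repeat} of agent $i$ if $\sigma_i(t)=\sigma_i(t-1)$, and a \emph{reversal} otherwise. Define
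\[
Z=\sum_iW_i\sum_{t\ \text{repeat of}\ i}|G_i(t)|,\qquad
X_i=\sum_{t=0}^{L-1}|\xi_i(t)|,\qquad \mu_i=\frac1{\min(k_i,\kappa_i)} .
\]
Since $W_i=k_i\kappa_i$ and $\rho_i\le|\kappa_i-k_i|$, we have
\begin{equation}\label{mu}
W_i\mu_i^2=r_i,\qquad (k_i+\kappa_i)\mu_i=r_i+1,\qquad \rho_i\mu_i\le r_i-1 .
\end{equation}

\emph{Step 1: an energy bounds $Z$.} Consider the symmetric form
\[
\mathcal E(x,y)=\sum_{\text{edges }ij}k_ik_j(x_i-x_j)(y_i-y_j)=\sum_ik_iW_i(x_i-\bar x_i)\,y_i ,
\]
and let $F(t)$ be its value on the opinion vectors at times $t$ and $t+1$. Opinions differ from each other by $O(\epsilon^2)$, so $F=O(\epsilon^4)$. With $P_i=s_i\bar s_i$, the rule reads $s_i(t+1)-s_i(t)=\sigma_iP_i/k_i$. By the symmetry of $\mathcal E$,
\begin{align*}
F(t)-F(t-1)&=\sum_ik_iW_i\,[s_i(t)-\bar s_i(t)]\,[s_i(t+1)-s_i(t-1)]\\
&=-\sum_iW_i\,|\bar s_i(t)-s_i(t)|\,\big[P_i(t)\pm P_i(t-1)\big],
\end{align*}
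with the plus sign at a repeat and the minus sign at a reversal. A repeat contributes $-2\epsilon^4(1+O(\sqrt\epsilon))W_i|G_i(t)|$.

At a reversal, let $\delta$ and $\bar\delta$ be the changes of $s_i$ and $\bar s_i$ from $t-1$ to $t$. Since $\bar\delta=W_i^{-1}\sum_{j\sim i}\sigma_j(t-1)P_j(t-1)$,
\[
|\delta|\le(1+O(\sqrt\epsilon))\,\epsilon^2/k_i,\qquad|\bar\delta|\le(1+O(\sqrt\epsilon))\,\epsilon^2/\kappa_i .
\]
The quantity $\bar s_i-s_i$ has changed sign, so $|\bar s_i(t)-s_i(t)|\le|\delta-\bar\delta|$. Also $P_i(t)-P_i(t-1)=\epsilon(\delta+\bar\delta)+O(\epsilon^{7/2})$. The reversal therefore contributes at most
\[
\epsilon W_i|\delta^2-\bar\delta^2|+O(\epsilon^{11/2})\le\epsilon^5\big(W_i\mu_i^2+O(\sqrt\epsilon)\big).
\]
Summing over $t$ and using (\ref{mu}) gives
\begin{equation}\label{Z}
2Z\le(1+O(\sqrt\epsilon))\,\epsilon L\sum_ir_i+O(1).
\end{equation}

We have also shown that $|G_i|\le1/k_i+1/\kappa_i+O(\sqrt\epsilon)$ at a reversal. There (\ref{xi}) gives $|\xi_i|\le\epsilon(\mu_i+O(\sqrt\epsilon))$. At any other time this bound holds with an extra term $\epsilon|G_i|$. The extra terms add up to at most $\epsilon Z+O(\epsilon)$, which is $O(\epsilon^2L+\epsilon)$ by (\ref{Z}). Hence
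\begin{equation}\label{X}
X_i\le(1+O(\sqrt\epsilon))\,\epsilon L\mu_i+O(1).
\end{equation}

\emph{Step 2: parity.} Let $t<t'$ be consecutive repeats of $i$ with $\sigma_i(t)=\sigma_i(t')$, and let $M_i$ be the number of such pairs in the block. The signs $\sigma_i(t),\dots,\sigma_i(t'-1)$ alternate, and the first equals the last. So $t'-t$ is odd. Consequently $n_j=\sum_{l=t}^{t'-1}\sigma_j(l)$ is odd for every agent $j$, and $n_i=\pm1$. Now
\[
W_i(u_i-\bar u_i)=\kappa_i\,k_iu_i-\sum_{j\sim i}k_ju_j .
\]
By (\ref{xi}), between $t$ and $t'$ this quantity changes by
\[
-\kappa_in_i+\sum_{j\sim i}n_j+\sum_{l=t}^{t'-1}\Big(\kappa_i\xi_i(l)-\sum_{j\sim i}\xi_j(l)\Big).
\]
The integer $\sum_{j\sim i}n_j$ has the parity of $k_i$, so $\big|\kappa_in_i-\sum_{j\sim i}n_j\big|\ge\rho_i$. With (\ref{G}) we obtain
\[
\rho_i-O(\epsilon)\le W_i\big(|G_i(t)|+|G_i(t')|\big)+\sum_{l=t}^{t'-1}\Big(\kappa_i|\xi_i(l)|+\sum_{j\sim i}|\xi_j(l)|\Big).
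\]
Sum this over all such pairs and all agents with $\rho_i>0$. For a given agent the intervals $[t,t')$ are disjoint, and each repeat belongs to at most two pairs. Therefore
\begin{equation}\label{M}
(1-O(\epsilon))\sum_i\rho_iM_i\le2Z+\sum_i(k_i+\kappa_i)X_i .
\end{equation}

\emph{Step 3: displacement requires such pairs.} Any sequence of signs $x_1,\dots,x_l$ satisfies
\[
\sum_jx_j=\frac{x_1+x_l}2+\sum_{j<l}\frac{x_j+x_{j+1}}2 .
\]
Apply this first to $\sigma_i(0),\dots,\sigma_i(L-1)$, and then to the signs at the repeats of $i$. The result is $|\sum_t\sigma_i(t)|\le M_i+2$. By (\ref{xi}) and $D\le B_2$, it follows that $k_i|\Delta U|\le M_i+X_i+O(1)$. Multiply by $\rho_i$, sum over $i$, and use (\ref{mu})--(\ref{M}):
\[
|\Delta U|\sum_ik_i\rho_i\le(1+O(\sqrt\epsilon))\,\epsilon L\sum_i\big[r_i+(r_i+1)+(r_i-1)\big]+O(1).
\]
Since $A>0$ and $|\Delta U|\ge\epsilon^{-1/2}$, the last term can be absorbed into the left side. This proves (\ref{block}).

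By (\ref{block}), a complete block of length $L$ changes $U^2$ by at most $(1+O(\sqrt\epsilon))L/A$. The final incomplete block changes $U$ by a factor within $R_2^{-1/2}$ of $1$. Take $R$ to be the value of $U$ at its start, and take $R_2$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{off}(b) and (c)]
(b) Fix $\eta$ and apply the lemmas with $B_1=B$. Put $R_3=\max(R_0,R_1,R_2)$ and $R_*=\max(U(0),R_3+\beta)$. Suppose $U(t)\ge R_3$, and let $[t_0,t]$ be the longest interval ending at $t$ on which $U\ge R_3$. Then $U(t_0)\le R_*$.

Inspect the times $t_0,t_0+n,t_0+2n,\dots$ up to $t$. By Lemma~\ref{sync}(i), $U$ decreases along them as long as $D\ge B$. If $D\ge B$ at all of them, then $U(t)\le R_*+n\beta$. Otherwise the first of them with $D<B$ is a time $t_1$ with $U(t_1)\le R_*$. Lemmas \ref{sync}(ii) and \ref{slow} then apply on $[t_1,t]$ and give
\[
U(t)^2\le(1+\eta)^2\big[R_*^2+(1+\eta)t/A\big].
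\]
Thus $\limsup U(t)^2/t\le(1+\eta)^3/A$. Let $\eta\to0$.

(c) For small $Q$ we have $|u_i(0)-1/Q|\le2C$. Apply the lemmas with $t_1=0$, $B_1=\max(B,4C)$, and $\eta$ so small that $\tau'=(1+\eta)\tau<1$. For $t\le\tau A/Q^2$, and as long as $U\ge\max(R_1,R_2)$, they give $D\le B_2$ and
\[
(1-\eta)\sqrt{1-\tau'-O(Q)}\le QU(t)\le(1+\eta)\sqrt{1+\tau'+O(Q)} .
\]
For small $Q$ this keeps $U$ above $\max(R_1,R_2)+2$. Since $U$ moves by at most $2$ per step, the condition on $U$ never fails in this range of times. Let $Q\to0$ and then $\eta\to0$.
\end{proof}

Next we show that the exponents in (b) and (c) are sharp. Call a network \emph{two-class} if its agents split into two classes, and the number of neighbors an agent has in each class depends only on its own class. Let the two degrees be $k_a,k_b\ge2$. Suppose the opinions take one value $a$ on the first class and one value $b$ on the second. Rule (\ref{rule}) preserves this form, so it arises in particular from a uniform initial opinion under any field. The neighbor averages are
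\[
\bar a=(1-p)a+pb,\qquad\bar b=qa+(1-q)b ,
\]
where $p,q\in(0,1]$ are the shares of $W_i$ that come from the other class.

\begin{theorem}\label{two}
On a two-class network with $p+q<2$, every field-free trajectory of this form with $a(t)\ne b(t)$ for all $t$ satisfies
\[
\lim_{t\to\infty}t\,s(t)^2=\frac{k_ak_b}{2-p-q}.
\]
Almost every starting pair in $(0,S/2]^2$ gives such a trajectory.
\end{theorem}

\begin{proof}
Put $z=b/a$. The weight $\omega=k_b\bar a/(k_b\bar a+k_a\bar b)\in(0,1)$ depends only on $z$. Define
\[
\phi(z)=\exp\int_1^z\omega(x)\frac{dx}x,\qquad\Phi(a,b)=a\,\phi(b/a).
\]
Then $\partial_a\Phi=(1-\omega)\Phi/a$, $\partial_b\Phi=\omega\Phi/b$ and $\Phi(a,a)=a$. So $\Phi$ increases in both variables and lies between $a$ and $b$. Differentiating $\omega/(1-\omega)=k_b\bar a/(k_a\bar b)$ gives
\[
\phi''(z)=-\frac{\phi\,\omega(1-\omega)}{z^2}\left[\frac{1-p}{1-p+pz}+\frac{(1-q)z}{q+(1-q)z}\right]<0 .
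\]
When $a\ne b$, the step is $(v_a,v_b)=\pm(a\bar a/k_a,\,-b\bar b/k_b)$, which is orthogonal to $\nabla\Phi$. By Taylor's formula it changes $\Phi$ by
\begin{equation}\label{dphi}
\frac{\phi''(z_*)}{2a_*}\,(v_b-z_*v_a)^2<0 ,
\end{equation}
where $(a_*,a_*z_*)$ is a point of the segment traversed. The ceiling can only lower $\Phi$ further.

In each step the lower opinion rises and the higher one falls, by factors in $[1/2,3/2]$. So $\zeta=|\ln z|$ never exceeds $\max(\zeta(0),\ln3)$. If $\Phi$ had a positive limit, the trajectory would stay in a compact subset of the open quadrant. There (\ref{dphi}) is bounded away from zero, which is impossible. Hence $\Phi$, $a$ and $b$ tend to $0$.

Eventually the ceiling no longer acts. Then $\zeta(t+1)=|\zeta(t)-\Delta_t|$, where $\Delta_t$ is the sum of the absolute changes of $\ln a$ and $\ln b$. Since $a,b\to0$, we have $\Delta_t\to0$ and $\sum_t\Delta_t=\infty$. It follows that $\zeta\to0$. Now $\phi''(1)=-(2-p-q)k_ak_b/(k_a+k_b)^2$, so (\ref{dphi}) becomes
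\[
\Phi(t+1)-\Phi(t)=-\Big(\frac{2-p-q}{2k_ak_b}+o(1)\Big)\Phi(t)^3 .
\]
The increments of $\Phi^{-2}$ thus tend to $(2-p-q)/(k_ak_b)$, and $s/\Phi\to1$. This gives the limit.

Finally, let $a(0),b(0)\le S/2$. Up to the first tie the lower opinion is at most $\Phi\le S/2$, so the ceiling does not act. A first tie at time $t$ is therefore a zero of one of finitely many polynomials in $(a(0),b(0))$, each with linear part $a(0)-b(0)$. These zeros form a null set.
\end{proof}

If both opinions start within $O(Q^2)$ of $Q$, then $\zeta=O(Q)$ at all times, and the last estimates hold uniformly as $Q\to0$. At time $\lfloor\tau/Q^2\rfloor$ the ratio $s/Q$ then tends to $[1+\tau(2-p-q)/(k_ak_b)]^{-1/2}$. So the memory time $Q^{-2}$ is attained as well.

For example, take the wheel in which a hub is joined to a ring of $n$ agents, with $n\ge6$ even. It has $\theta=n/4>1$, and it is non-resonant because $\kappa-k=3-n$ is odd at the hub. Here $p=1$ and $q=n/(n+6)$, so $t\,s(t)^2\to n(n+6)/2$.

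No matching upper bound holds on all non-resonant networks. If $p=q=1$, as on $K_{2,3}$, then $k_aa+k_bb$ is conserved along small trajectories without ties, and the opinion does not fade at all.

We now show that the non-resonance hypothesis cannot be dropped. The next theorem applies to the triangle, to rings of length $3n$, and to periodic square and triangular lattices of side $3n$.

\begin{theorem}\label{three}
Suppose a $k$-regular network has a three-coloring in which every agent has $k/2$ neighbors of each of the other two colors. Then some field-free trajectory satisfies $t\,s(t)\to3k$.
\end{theorem}

\begin{proof}
Give the three colors the opinions $\frac k2(a,b,c)$. Put $x=(a+b+c)/3$, $w=a-c$ and $g=2b-a-c$. If
\begin{equation}\label{signs}
a>x>c\quad\text{and}\quad g>0,
\end{equation}
then the first two colors fall and the third rises. After a cyclic relabelling of the colors, the step is
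\[
\mathcal T(a,b,c)=\Big(c+\frac{c(a+b)}4,\ a-\frac{a(b+c)}4,\ b-\frac{b(a+c)}4\Big).
\]
We need an orbit of $\mathcal T$ that obeys (\ref{signs}) and has $tx\to6$. Following the parameterization method for parabolic fixed points \cite{bflm}, we build an approximate orbit and then correct it.

Write $\mathcal T=\Pi+\Lambda$, where $\Pi$ is the cyclic shift and $\Lambda$ is quadratic. Let $\Gamma(x)=x(1,1,1)+\sum_{j=2}^{11}x^j\Gamma_j$, where each $\Gamma_j$ has zero sum. Let $f(x)$ be the mean of the coordinates of $\mathcal T(\Gamma(x))$. The coefficient of $x^j$ in $\mathcal T(\Gamma(x))-\Gamma(f(x))$ has zero sum, and equals $(\Pi-I)\Gamma_j$ plus terms determined by the earlier coefficients. Since $\Pi-I$ is invertible on zero-sum vectors, we can choose the $\Gamma_j$ so that
\[
\mathcal T(\Gamma(x))=\Gamma(f(x))+O(x^{12}).
\]

To find the first coefficients, write $\mathcal T$ as
\[
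x'=x-\frac{ab}6,\quad w'=-\frac{w+g}2+\frac{ab+ac+2bc}4,\quad g'=\frac{3w-g}2-\frac{ab+3ac}4 .
\]
Thus $f(x)=x-x^2/6+O(x^3)$. Let $w=\sum w_jx^j$ and $g=\sum g_jx^j$ along $\Gamma$. The terms of order two give $w_2=2/3$ and $g_2=0$, so $(a,b,c)=(x+x^2/3,\,x,\,x-x^2/3)+O(x^3)$. The terms of order three give
\[
w_3-\frac29=-\frac{w_3+g_3}2-\frac1{12},\qquad g_3=\frac{3w_3-g_3}2-\frac1{12},
\]
and hence $g_3=1/36$. For small $x>0$, the point $\Gamma(x)$ therefore satisfies (\ref{signs}) with a margin of order $x^3$.

Let $x_{t+1}=f(x_t)$ with $x_0>0$ small, so that $tx_t\to6$, and put $z_t=\Gamma(x_t)$. The sequence $z_t+d_t$ is an orbit of $\mathcal T$ for $t\ge t_0$ if
\[
d_t=-\sum_{l\ge t}\Pi^{\,t-l-1}\big[\Lambda(z_l+d_l)-\Lambda(z_l)+\mathcal T(z_l)-z_{l+1}\big].
\]
Consider the right side on the unit ball of the norm $\sup_{t\ge t_0}t^{10}|d_t|_\infty$. The shift $\Pi$ is an isometry, and $\Lambda$ has Lipschitz constant $7/l$ on the ball $|z|_\infty\le7/l$. As $t_0\to\infty$, the right side thus has Lipschitz constant at most $\sup_{t\ge t_0}t^{10}\sum_{l\ge t}7l^{-11}\to7/10$. Its value at $d=0$ has norm $O(1/t_0)$. For large $t_0$ it is a contraction of the ball, and so has a fixed point. Since $d_t=O(t^{-10})$, the corrected orbit obeys (\ref{signs}) for all large $t$. Start the trajectory at such a time.
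\end{proof}

Lastly we turn to the relative change rate, using $\sum_{l<t}\ln(1+\gamma(l))=\ln[s(t)/s(0)]$. By Theorem~\ref{off}(b), every trajectory on a non-resonant network satisfies
\[
\sum_{l<t}\ln(1+\gamma(l))\ge-\frac12\ln t-O(1),\qquad\text{and so}\qquad\limsup_{t\to\infty}t\,\gamma(t)\ge-\frac12 .
\]
On the trajectories of Theorem~\ref{two} there is an exact law:
\[
\frac1t\sum_{l=t}^{2t-1}\ln(1+\gamma(l))\sim-\frac{\ln2}{2t}.
\]
This averaged rate tends to zero from below and forgets the initial condition, the field and the cancellation time, in agreement with the qualitative picture of \cite{cgc}. The averaging is necessary. On the wheel, $\gamma(t)$ eventually has the sign of the step of the ring agents. That sign changes infinitely often, because otherwise one class would rise forever.

\section{Conclusion}

In the model of \cite{cgc}, opinion never fades exponentially after the field is cancelled. On every non-resonant network it stays above $(1-o(1))\sqrt{A/t}$, with $A$ given by (\ref{A}), whatever happened before the cancellation. Two-class networks attain the exponent $1/2$, and resonant networks can violate it. On a non-resonant network with a hub above the structural cutoff, a weak field imposes its value on the time scale $Q^{-1}$, and the effect lasts at least on the longer time scale $Q^{-2}$.

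Recent work on sign-based protocols \cite{do,dp} studies the residual error that chattering leaves around a target. The period-two theorems \cite{go,ps,ln} concern systems whose oscillation eventually repeats exactly. Here the step sizes depend on the state and the energy is not monotone, so the oscillation transports the common opinion. Theorem~\ref{off} gives the optimal exponent for this transport.

Several questions remain open. We do not claim that the constant $A$ is optimal. Our examples of sharpness use symmetric initial states, and we have not determined on which networks a typical trajectory fades. Theorem~\ref{on} and Theorem~\ref{off}(c) need a field that is weak relative to the network, so they need not cover the values of $Q$ simulated in \cite{cgc}; parts (a) and (b) of Theorem~\ref{off} have no such restriction. Below the structural cutoff, we have proved only that a weak field lifts the opinions to any fixed fraction of $\theta Q$ smaller than one.

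\begin{thebibliography}{99}
\bibitem{ws} D. J. Watts and S. H. Strogatz, Nature 393 (1998) 440.
\bibitem{ba} A.-L. Barab\'asi and R. Albert, Science 286 (1999) 509.
\bibitem{kr} S. Kurz and J. Rambau, On the Hegselmann--Krause conjecture in opinion dynamics, arXiv:1401.4383.
\bibitem{ch} B. Chazelle, The total $s$-energy of a multiagent system, arXiv:1004.1447.
\bibitem{zp} O. Zheng and M. A. Porter, Drift behavior in a bounded-confidence opinion model with media influence, arXiv:2606.28318.
\bibitem{dfl} B. D\"uring, M. Fraia and A. Licciardi, From graphons to real-world networks: kinetic opinion dynamics under selective media influence, arXiv:2607.02821.
\bibitem{cgc} Y. Chang, L. Guo and X. Cai, The macro-behavior of agents' opinion under the influence of an external field, arXiv:nlin/0612009.
\bibitem{co} J. Cort\'es, Finite-time convergent gradient flows with applications to network consensus, Automatica 42 (2006) 1993.
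\bibitem{do} M. Doostmohammadian, A. A. Ghods, A. Aghasi, Z. R. Gabidullina and H. R. Rabiee, Using non-Lipschitz signum-based functions for distributed optimization and machine learning, arXiv:2608.01220.
\bibitem{dp} M. Doostmohammadian and S. Pequito, Low-bit distributed constrained optimization with application to optimal scheduling and allocation, arXiv:2610.24431.
\bibitem{go} E. Goles and J. Olivos, Periodic behaviour of generalized threshold functions, Discrete Math. 30 (1980) 187.
\bibitem{ps} S. Poljak and M. S\r{u}ra, On periodical behaviour in societies with symmetric influences, Combinatorica 3 (1983) 119.
\bibitem{gfp} E. Goles-Chacc, F. Fogelman-Souli\'e and D. Pellegrin, Decreasing energy functions as a tool for studying threshold networks, Discrete Appl. Math. 12 (1985) 261.
\bibitem{ln} J. Long and B. Narayanan, Diffusion on graphs is eventually periodic, arXiv:1704.04295.
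\bibitem{bpv} M. Bogu\~n\'a, R. Pastor-Satorras and A. Vespignani, Cut-offs and finite size effects in scale-free networks, Eur. Phys. J. B 38 (2004) 205.
\bibitem{bflm} I. Baldom\'a, E. Fontich, R. de la Llave and P. Mart\'{\i}n, The parameterization method for one-dimensional invariant manifolds of higher dimensional parabolic fixed points, Discrete Contin. Dyn. Syst. 17 (2007) 835.
\end{thebibliography}

\end{document}
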